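\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{On the diffusion velocity method for nonlinear diffusion:\\ Convergence for every porous medium exponent and rough data}
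\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the diffusion velocity method, particles move down the gradient of a pressure evaluated at their own kernel density estimate. For nonlinear diffusion, convergence has been known in the quadratic case, where the method is a Wasserstein gradient flow. We prove convergence to the porous medium equation for every exponent $m>1$ and in every dimension. Drifts, more general nonlinearities and initial data with jumps and vacuum are allowed. The kernels are smooth and are obtained by mollifying the Yukawa kernel. For $N$ independently sampled particles on the torus $\T^d$ and kernel width $\eps$, the mean squared Wasserstein error is $\mathcal O\big(\eps^{\alpha}+(N\eps^{d+1})^{-1}\big)$ with an explicit $\alpha>0$. The proof bounds the oscillations of a surrogate density by the entropy of the $N$-particle law and turns this bound into an error estimate by optimal transport.
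\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the convergence of the diffusion velocity method to nonlinear diffusion equations as the number of particles grows and the interaction kernel concentrates. The method was proposed by Degond and Mustieles \cite{DM} and developed further in \cite{LacombeMG,LMG}. It writes diffusion as transport along a pressure gradient and evaluates the pressure at a smoothed density. Convergence for the quadratic porous medium equation goes back to \cite{Oel,LMG}. For the heat equation, a rigorous result appeared only recently \cite{ABPR}. To our knowledge, the other nonlinear diffusions have remained open.

There are several reasons to ask for such a result:
\begin{itemize}
\item The velocity of a particle is computed from two sums over the other particles. No mesh, quadrature, optimization problem or Brownian motion is involved.
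\item The dynamics describe individuals that react nonlinearly to the crowding they perceive around them. The limit links this rule to the porous medium equation.
\item Solutions have free boundaries and limited regularity. An argument that compares the particles with a smooth positive solution therefore misses the typical situation.
\item Outside the quadratic case, the method lacks the Wasserstein gradient flow structure on which most convergence proofs for particle methods rely.
\end{itemize}

On the torus $\T^d=\R^d/\mathbb Z^d$, consider
\begin{equation}\label{eq:local}
\partial_t\rho+\dv(\rho b)=\Delta\Phi(\rho),\qquad \rho(0)=\rho_0,
\end{equation}
with the model case $\Phi(s)=s^m$, $m>1$. If $P'(s)=\Phi'(s)/s$, then $\Delta\Phi(\rho)=\dv(\rho\nabla P(\rho))$. The diffusion velocity method is the system
\begin{equation}\label{eq:particles}
\dot x_i=b(x_i)-\nabla\big[P(K_\eps*\mu)\big](x_i),\qquad \mu=\frac1N\sum_{l=1}^N\delta_{x_l},\qquad i=1,\dots,N.
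\end{equation}
We take for $K_\eps$ the Green function of $1-\eps^2\Delta$, mollified at a small fixed fraction of its width $\eps$. For $\rho_0\in L^2(\T^d)$ and initial positions drawn independently from $\rho_0$, we prove
\begin{equation}\label{eq:introrate}
\E\sup_{t\in[0,T]}W_2^2(\mu_t,\rho_t)\le C\Big(\eps^{\alpha}+\frac1{N\eps^{d+1}}\Big).
\end{equation}
In the model case, $\alpha=1$ for $1<m\le2$ and $\alpha=\frac{m-1}{m+1}$ for $m>2$. The precise statement, Theorem~\ref{thm:main}, also covers the nonlocal continuum equation and other ways of placing the particles.

The central object is a surrogate density $u$ that lies between $\mu$ and $K_\eps*\mu$ in smoothness and solves an elliptic equation. With its help we show that oscillations of the density on the scale $\eps$ make the particle flow expand phase space volume. On average, a flow on a compact space can expand volume only by as much as its initial entropy allows. For $m>2$ the expansion rate contains a term of the wrong sign. We control it by the dissipation of a quadratic interaction energy, which is available for every increasing pressure.

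\subsection{Relation to earlier convergence results}\label{sec:comparison}

For $m=2$ the pressure is linear, and \eqref{eq:particles} is the gradient flow of an interaction energy. Oelschl\"ager \cite{Oel} treated smooth positive solutions, and Lions and Mas-Gallic \cite{LMG} treated the continuum equation for data of finite entropy. Extensions and rates can be found in \cite{CCP,BE,AZ,CEFS}. We claim no improvement in this case.

The closest work is that of Agazzi, Bruno, Pasqualotto and Rigollet \cite{ABPR}. They take $P=\log$ and the unmollified Green function of $1-\eps^2\Delta$. For smooth, strictly positive data they prove convergence to the heat equation at the rate $\eps^2$, uniformly in time, and they prove convergence of the particles on the circle. Our result concerns nonlinear diffusion, needs neither smoothness nor positivity, and includes particles in all dimensions. Its rate is lower, and it holds on finite time intervals.

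Other approaches to nonlinear diffusion change the scheme so that it remains a gradient flow. In \cite{CEW,CJT,CESW} the pressure is convolved a second time, which requires an integral over the whole domain. The particle results there rest on stability constants that are exponential in a negative power of $\eps$. The blob method of \cite{CCP} avoids this integral, and its convergence is proved there for $m=2$ and conditionally for $m>2$. For $m\ge2$, the recent preprint \cite{Moderate} derives the porous medium equation with drift, and its stiff limit, from moderately interacting particles whose noise may vanish. It covers the full moderate regime and thus asks less of $N$ than \eqref{eq:introrate}. Schemes based on optimal transport cells or on one-dimensional neighbor distances \cite{GMN,Natale,DFM} are of a different type.

Several of our tools have precedents. Estimating an exponential average, which can be inverted by a differential operator, comes from nonlocal conservation laws \cite{CCDKP}. Keimer and Pflug \cite{KP} use such an average as a surrogate when the equation contains a different kernel, and we apply this technique with a Yukawa average. The entropy identity is the main estimate in \cite{LMG}. The entropy of the $N$-particle law is a standard tool in propagation of chaos, see for instance \cite{FHM}. The decay of the quadratic energy is noted in \cite{ABPR} for $P=\log$. Our stability estimate is a perturbed form of the Wasserstein contraction for nonlinear diffusion \cite{Otto,BC}.

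\subsection{Outline}

Section~\ref{sec:setting} contains the nonlocal problem, the assumptions and the local problem. Well-posedness of the nonlocal problem is recalled in Section~\ref{sec:existence}. Section~\ref{sec:kernel} collects estimates for the kernels, and Section~\ref{sec:energy} bounds the interaction energy. In Section~\ref{sec:surrogate} we introduce the surrogate density and control its oscillations. The convergence theorem is proved in Section~\ref{sec:convergence}, and Section~\ref{sec:open} lists what remains open.

\section{Problem setting and assumptions}\label{sec:setting}

Functions and measures on $\T^d$ are identified with periodic ones on $\R^d$, and they are convolved with kernels on $\R^d$. For a kernel $f$ we write $f_\lambda=\lambda^{-d}f(\cdot/\lambda)$. Integrals without a domain are taken over $\T^d$, except that integrals of kernels are taken over $\R^d$. The set of probability measures on $\T^d$ is $\cP(\T^d)$, and $W_p$ is the Wasserstein distance for the geodesic distance. We fix $T>0$ and always assume $\eps\in(0,1]$.

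\subsection{Nonlocal dynamics}

\begin{assumption}[Drift and diffusion]\label{ass:Phi}
We assume the following.
\begin{description}
\item[Drift:] $b\in C^\infty(\T^d;\R^d)$.
\item[Diffusion:] $\Phi\in C^1([0,\infty))\cap C^\infty((0,\infty))$ and $\Phi(0)=0$. The function $A\coloneqq\Phi'$ is positive on $(0,\infty)$, and there are $1<m\le M<\infty$ with
\[
(m-1)A(s)\le sA'(s)\le(M-1)A(s)\qquad\text{for all }s>0.
\]
\end{description}
We set $g(s)\coloneqq A(s)/s=P'(s)$ and
\[
\alpha\coloneqq1\quad\text{if }M\le2,\qquad \alpha\coloneqq\frac{m-1}{m+1}\quad\text{if }M>2.
\]
\end{assumption}

Every finite sum of powers $s^{p}$ with $p>1$ and positive coefficients is admissible. The assumption implies that $\Phi$ is convex and that
\begin{equation}\label{eq:Phi}
\Phi(s)\le sA(s)\le M\Phi(s),\qquad A(s)\le C(1+\Phi(s)),\qquad A(s)\le A(1)s^{m-1}\ \text{ for }s\le1.
\end{equation}
Moreover, $sg'(s)/g(s)\in[m-2,M-2]$. Hence, if $\Lambda^{-1}\le s/s'\le\Lambda$, then
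\begin{equation}\label{eq:doubling}
C^{-1}g(s')\le g(s)\le Cg(s'),\qquad |g(s)-g(s')|\le Cg(s')\frac{|s-s'|}{s'},
\end{equation}
where $C$ depends only on $\Lambda$, $m$ and $M$.

\begin{definition}[Nonlocal problem]\label{def:nonlocal}
For $\mu\in\cP(\T^d)$, let
\[
w\coloneqq K_\eps*\mu,\qquad v[\mu]\coloneqq b-g(w)\nabla w.
\]
A solution of the nonlocal problem is a weakly continuous curve $(\mu_t)_{t\in[0,T]}$ in $\cP(\T^d)$ that satisfies
\begin{equation}\label{eq:nonlocal}
\partial_t\mu+\dv(\mu\,v[\mu])=0
\end{equation}
in the sense of distributions.
\end{definition}

We treat continuum and particle solutions together.

\begin{definition}[Initial data]\label{def:data}
The initial measure is of one of the following two types.
\begin{description}
\item[(C)] $\mu_0$ has a density $f_0$ on $\T^d$. We set $\cH_0\coloneqq\int f_0\log f_0$ and $\kappa\coloneqq0$.
\item[(P)] $\mu_0=\frac1N\sum_l\delta_{x_l(0)}$, where $(x_1(0),\dots,x_N(0))$ is a random vector with density $f_0$ on $(\T^d)^N$. We set $\cH_0\coloneqq\frac1N\int_{(\T^d)^N} f_0\log f_0$ and $\kappa\coloneqq(N\eps^{d+1})^{-1}$.
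\end{description}
In both cases we assume $\cH_0<\infty$ and put
\[
\cE_0\coloneqq\E\int K_\eps*\mu_0\dd\mu_0,\qquad \tau\coloneqq\eps\cH_0+(\eps^\alpha+\kappa)\,\cE_0 .
\]
\end{definition}

The dynamics are deterministic, and $\E$ refers only to the initial positions.

\subsection{Assumptions on the kernel}

Let $Y$ be the integrable fundamental solution of $1-\Delta$ on $\R^d$, so that $\widehat Y(\xi)=(1+|\xi|^2)^{-1}$. For $d=1$ it is the exponential kernel $\frac12\e^{-|x|}$.

\begin{assumption}[Interaction kernel]\label{ass:kernel}
The kernel is built from the following data.
\begin{description}
\item[1) Mollifier:] an even, nonnegative $j\in C_c^\infty(B_1)$ with $\int j=1$.
\item[2) Ratio of scales:] a fixed $\delta\in(0,\delta_0]$, where $\delta_0=\delta_0(d,j,m,M)\le1$ is given by Proposition~\ref{prop:coercive}.
\end{description}
With $h\coloneqq\delta\eps$, we define
\[
k_\eps\coloneqq Y_\eps*j_h,\qquad K_\eps\coloneqq Y_\eps*j_h*j_h .
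\]
\end{assumption}

Since $\delta$ does not depend on $\eps$, the kernel $K_\eps$ is the usual rescaling of a single function. This function is smooth, even, positive, positive definite and exponentially decaying. In particular, the self-interaction of a particle is finite in every dimension.

Constants $c,C>0$ may depend on $d$, $j$, $\delta$, $\Phi$, $b$ and $T$. They do not depend on $\eps$, $N$, the measures or $\rho_0$, unless this is stated. In Lemma~\ref{lem:harnack}, Lemma~\ref{lem:weights} and Proposition~\ref{prop:coercive}, where $\delta_0$ is determined, they depend only on $d$, $j$, $m$ and $M$.

\subsection{Local dynamics}

\begin{theorem}[Solutions of the local problem]\label{thm:local}
For every smooth positive $\rho_0$, problem \eqref{eq:local} has a unique smooth positive solution on $[0,T]$. Any two such solutions satisfy $\|\rho_t-\tilde\rho_t\|_{L^1}\le\|\rho_0-\tilde\rho_0\|_{L^1}$.
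\end{theorem}

\begin{proof}
Let $a=\|\dv b\|_{L^\infty}$. The maximum principle gives $\e^{-at}\min\rho_0\le\rho_t\le\e^{at}\max\rho_0$. The equation is therefore uniformly parabolic, and the classical theory \cite{LSU} applies. The contraction follows from Kato's inequality, because $\rho-\tilde\rho$ and $\Phi(\rho)-\Phi(\tilde\rho)$ have the same sign.
\end{proof}

\begin{definition}[Solution for integrable data]\label{def:local}
Let $\rho_0$ be a probability density. The solution of \eqref{eq:local} is the limit in $C([0,T];L^1(\T^d))$ of the solutions with smooth positive probability densities $\rho_0^n\to\rho_0$ in $L^1(\T^d)$ as data.
\end{definition}

By Theorem~\ref{thm:local}, the limit exists and does not depend on the approximation. For the porous medium equation it is the usual $L^1$ solution \cite{Vazquez}.

\section{Well-posedness of the nonlocal dynamics}\label{sec:existence}

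Let $K_\eps^\sharp\coloneqq\sum_{n\in\mathbb Z^d}K_\eps(\cdot+n)$ be the periodized kernel.

\begin{theorem}[Existence and uniqueness]\label{thm:existence}
For every $\mu_0\in\cP(\T^d)$, the nonlocal problem has a unique solution. It is the push-forward of $\mu_0$ by the flow of $v[\mu_t]$, which is smooth in space and Lipschitz in time. If $\mu_0$ is an empirical measure, then $\mu_t$ is the empirical measure of the solution of \eqref{eq:particles}.
\end{theorem}

\begin{proof}
The function $K_\eps^\sharp$ is smooth and has a positive minimum. For fixed $\eps$, all derivatives of $v[\mu]$ are therefore bounded uniformly in $\mu$, and $\|v[\mu]-v[\tilde\mu]\|_{C^1}\le C_\eps W_1(\mu,\tilde\mu)$. The claim follows from the fixed point argument of \cite{Dobrushin}.
\end{proof}

The constant $C_\eps$ plays no role in what follows.

\section{Properties of the kernels}\label{sec:kernel}

The function $Y$ is positive, radial and radially decreasing, with $\int Y=1$. We write $Y(t)$ for its value on $\{|x|=t\}$. It is a multiple of $|x|^{1-d/2}$ times a modified Bessel function of the second kind, and the standard asymptotics give
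\begin{equation}\label{eq:Y}
|\nabla Y(x)|\le C\big(1+|x|^{-1}\big)Y(x),\qquad
\int_{B_t}Y\le Ct^dY(t)\ \ (t\le3),\qquad
Y(t)\le C\e^{-t}\ \ (t\ge1).
\end{equation}

\begin{lemma}[Harnack inequality on the scale $h$]\label{lem:harnack}
There is $C_0=C_0(d,j)$ such that $|\nabla k_\eps|\le C_0h^{-1}k_\eps$ for all $\eps,\delta\in(0,1]$. Consequently, if $f=k_\eps*\nu$ for a finite nonnegative measure $\nu$ on $\T^d$, then
\begin{equation}\label{eq:harnack}
|\nabla f|\le C_0h^{-1}f,\qquad f(y)\le\e^{C_0|x-y|/h}f(x)\quad\text{for all }x,y.
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may take $\eps=1$ and $h=\delta$. If $|x|\ge2\delta$, then $|x-z|\ge\delta$ on the support of $j_\delta$, and the first bound in \eqref{eq:Y} gives the claim. If $|x|\le2\delta$, then $k_1(x)\ge Y(3\delta)$, while
\[
|\nabla k_1(x)|\le\|\nabla j_\delta\|_{L^\infty}\int_{B_{3\delta}}Y\le C\delta^{-1}Y(3\delta).
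\]
Convolving with $\nu$ gives the first part of \eqref{eq:harnack}, and integrating along a segment gives the second.
\end{proof}

\begin{lemma}[Bounds for fixed $\delta$]\label{lem:kernel}
Let $\Gamma(z)\coloneqq\e^{-|z|/2}$. Then:
\begin{enumerate}
\item[(i)] $j_h\le Ck_\eps$ and $\int|z|^2(k_\eps+K_\eps)\dd z\le C\eps^2$;
\item[(ii)] $K_\eps^\sharp\le C\eps^{-d}$ and $|\Delta K_\eps^\sharp|\le C\eps^{-d-2}$;
\item[(iii)] $|z|\,|\nabla K_\eps(z)|\le C\,(\Gamma_\eps*k_\eps*k_\eps)(z)$ for all $z\in\R^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $B_h$ we have $k_\eps\ge\eps^{-d}Y(2\delta)$, which gives $j_h\le Ck_\eps$. By \eqref{eq:Y}, the functions $k_1$, $K_1$ and their derivatives up to order two are bounded by $C\e^{-|z|}$. This gives the moment bound, (ii), and $|z||\nabla K_\eps|\le C\Gamma_\eps$. Finally, $k_\eps*k_\eps\ge c\eps^{-d}$ on $B_\eps$, so that $\Gamma_\eps*k_\eps*k_\eps\ge c\Gamma_\eps$.
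\end{proof}

\section{Control of the interaction energy}\label{sec:energy}

For $\mu\in\cP(\T^d)$, define
\[
\cE(\mu)\coloneqq\int w\dd\mu,\qquad \cI(\mu)\coloneqq\int g(w)|\nabla w|^2\dd\mu .
\]
Since $\widehat{k_\eps}^{\,2}\le\widehat{K_\eps}$, Parseval's identity gives
\begin{equation}\label{eq:Elower}
1\le\|k_\eps*\mu\|_{L^2}^2\le\cE(\mu).
\end{equation}
The energy $\cE$ is the natural one only for $m=2$. The next estimate nevertheless holds for every pressure.

\begin{proposition}[Energy estimate]\label{prop:energy}
Every solution of the nonlocal problem satisfies
\[
\sup_{t\in[0,T]}\cE(\mu_t)+\int_0^T\cI(\mu_t)\dd t\le C\,\cE(\mu_0).
\]
\end{proposition}

\begin{proof}
Since $K_\eps$ is even,
\[
\frac{\mathrm d}{\mathrm dt}\cE(\mu_t)=2\int\nabla w\cdot v[\mu_t]\dd\mu_t=2\int b\cdot\nabla w\dd\mu_t-2\,\cI(\mu_t).
\]
We symmetrize the drift term and use Lemma~\ref{lem:kernel}(iii), Young's inequality and \eqref{eq:Elower}:
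\begin{align*}
2\int b\cdot\nabla w\dd\mu&=\int_{\T^d}\int_{\R^d}\nabla K_\eps(x-y)\cdot\big(b(x)-b(y)\big)\dd\mu(y)\dd\mu(x)\\
&\le C\int(\Gamma_\eps*k_\eps*\mu)\,(k_\eps*\mu)\dd x\le C\,\cE(\mu).
\end{align*}
Gr\"onwall's inequality concludes the proof.
\end{proof}

\section{Surrogate density}\label{sec:surrogate}

The measure $\mu$ may be atomic, so it cannot be compared pointwise with $w$. We therefore move one factor $j_h$ of the kernel onto the measure and work with the resulting pair of functions.

\begin{definition}[Surrogate density and defect]\label{def:surrogate}
For $\mu\in\cP(\T^d)$, let
\[
r\coloneqq j_h*\mu,\qquad u\coloneqq k_\eps*\mu,\qquad
\cD(\mu)\coloneqq\int g(u)\big(|\nabla u|^2+\eps^2|\Delta u|^2\big)\dd x .
\]
We call $u$ the surrogate density and $\cD$ the defect.
\end{definition}

The function $u$ is a smooth positive probability density, and
\begin{equation}\label{eq:elliptic}
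r=u-\eps^2\Delta u,\qquad w=j_h*u .
\end{equation}
By \eqref{eq:harnack},
\begin{equation}\label{eq:comparable}
\e^{-2C_0}u(x)\le w(y)\le\e^{2C_0}u(x)\qquad\text{whenever }|x-y|\le h.
\end{equation}
The nonlinear weight enters through the function $G$ defined by
\begin{equation}\label{eq:G}
G\,r=j_h*\big(g(w)\mu\big),
\end{equation}
with $G\coloneqq g(u)$ where $r=0$.

\begin{lemma}[Comparison of the weights]\label{lem:weights}
For all $\eps,\delta\in(0,1]$ and $\mu\in\cP(\T^d)$,
\[
c\,g(u)\le G\le Cg(u),\qquad \int\frac{u^2}{g(u)}\,|G-g(u)|^2\dd x\le Ch^2\int g(u)|\nabla u|^2\dd x .
\]
\end{lemma}

\begin{proof}
Where $r(x)>0$, the value $G(x)$ is an average of $g(w(y))$ over $|y-x|\le h$. The first claim thus follows from \eqref{eq:comparable} and \eqref{eq:doubling}. For such $y$,
\[
|w(y)-u(x)|\le\int j_h(y-z)|u(z)-u(x)|\dd z\le C\omega(x),
\]
where $\omega(x)$ is the mean of $|u(x+z)-u(x)|$ over $z\in B_{2h}$. Hence $u|G-g(u)|\le Cg(u)\omega$ by \eqref{eq:doubling}. Furthermore, $g(u(x))\le Cg(u(x+sz))$ for $s\in[0,1]$ and $z\in B_{2h}$, so that
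\[
g(u(x))\,\omega(x)^2\le\frac{Ch^2}{|B_{2h}|}\int_{B_{2h}}\int_0^1\big(g(u)|\nabla u|^2\big)(x+sz)\dd s\dd z .
\]
Integration in $x$ gives the second claim.
\end{proof}

The following inequality is the main structural fact. It holds for all measures, including atomic ones.

\begin{proposition}[Coercivity]\label{prop:coercive}
There are $\delta_0\in(0,1]$ and $c>0$, depending only on $d$, $j$, $m$ and $M$, such that for all $\delta\le\delta_0$ and $\mu\in\cP(\T^d)$,
\[
-\int g(w)\Delta w\dd\mu\ge c\,\cD(\mu).
\]
\end{proposition}

\begin{proof}
We use that $j$ is even, then \eqref{eq:G} and \eqref{eq:elliptic}, and finally $ug(u)=A(u)$:
\begin{align*}
-\int g(w)\Delta w\dd\mu&=-\int G\,r\,\Delta u\dd x\\
&=\eps^2\int G|\Delta u|^2\dd x+\int A'(u)|\nabla u|^2\dd x-\int u\big(G-g(u)\big)\Delta u\dd x .
\end{align*}
By Lemma~\ref{lem:weights} and $A'\ge(m-1)g$, the first two terms add up to at least $c\,\cD(\mu)$. By the same lemma, the last term is bounded in absolute value by
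\[
Ch\Big(\int g(u)|\nabla u|^2\dd x\Big)^{1/2}\Big(\int g(u)|\Delta u|^2\dd x\Big)^{1/2}\le C\delta\,\cD(\mu).
\]
Neither constant depends on $\delta$, so the claim follows for $\delta$ small.
\end{proof}

From now on $\delta\le\delta_0$ is fixed. Lemma~\ref{lem:kernel}(i) and Lemma~\ref{lem:weights} then give
\begin{equation}\label{eq:rbound}
r\le Cu,\qquad G\,r\le CA(u).
\end{equation}
Next we compare the diffusive flux of the nonlocal problem with a pressure gradient. Set
\[
J\coloneqq-g(w)\nabla w\,\mu,\qquad q\coloneqq k_\eps*\Phi(u).
\]

\begin{proposition}[Consistency of the flux]\label{prop:flux}
Let $\mu\in\cP(\T^d)$ and $\theta\in(0,1]$. There is a function $e$ with
\begin{equation}\label{eq:e}
0\le e\le C_1\theta q,\qquad \int\frac{e^2}{q}\dd x\le C\eps^2\cD(\mu),
\end{equation}
such that every $\xi\in C^\infty(\T^d;\R^d)$ satisfies
\begin{equation}\label{eq:flux}
\Big|\int\xi\cdot(k_\eps*J)\dd x-\int q\dv\xi\dd x\Big|\le\frac{C\eps}{\theta}\,\cD(\mu)\|\xi\|_{L^\infty}+\int e\,|\nabla\xi|\dd x .
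\end{equation}
The constants $C_1$ and $C$ do not depend on $\theta$. Moreover,
\begin{equation}\label{eq:hellinger}
\int\Big(\sqrt q-\sqrt{\Phi(u)}\Big)^2\dd x\le C\eps^2\cD(\mu).
\end{equation}
\end{proposition}

\begin{proof}
Let $\zeta\coloneqq k_\eps*\xi$ and
\[
\Theta(x)\coloneqq\int j_h(x-y)\,g(w(y))\big(\zeta(y)-\zeta(x)\big)\dd\mu(y).
\]
Since $k_\eps$ and $j_h$ are even and $\nabla w=j_h*\nabla u$,
\[
\int\xi\cdot(k_\eps*J)\dd x=-\int\nabla u\cdot j_h*\big(g(w)\zeta\mu\big)\dd x=-\int\nabla u\cdot\big(Gr\zeta+\Theta\big)\dd x .
\]
On the other hand, $\int q\dv\xi\dd x=-\int A(u)\nabla u\cdot\zeta\dd x$. The left-hand side of \eqref{eq:flux} is therefore at most
\begin{equation}\label{eq:twoterms}
\|\xi\|_{L^\infty}\int|\nabla u|\,|Gr-A(u)|\dd x+\int|\nabla u|\,|\Theta|\dd x .
\end{equation}

By \eqref{eq:elliptic}, $Gr-A(u)=r(G-g(u))-\eps^2g(u)\Delta u$. In view of $r\le Cu$, Lemma~\ref{lem:weights} and the Cauchy--Schwarz inequality, the first integral in \eqref{eq:twoterms} is at most $C\eps\cD(\mu)$.

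For the second integral, \eqref{eq:harnack} gives $|\nabla\zeta(y)|\le(k_\eps*|\nabla\xi|)(y)\le C(k_\eps*|\nabla\xi|)(x)$ whenever $|y-x|\le h$. Together with \eqref{eq:rbound}, this yields
\[
|\Theta|\le CA(u)\min\big\{\|\xi\|_{L^\infty},\ \eps\,k_\eps*|\nabla\xi|\big\}.
\]
Let $\Omega\coloneqq\{\eps|\nabla u|\le\theta u\}$. Outside $\Omega$ we have $A(u)|\nabla u|\le\eps\theta^{-1}g(u)|\nabla u|^2$, so this region contributes at most $C\eps\theta^{-1}\cD(\mu)\|\xi\|_{L^\infty}$. The region $\Omega$ contributes at most $\int e|\nabla\xi|\dd x$, where
\[
e\coloneqq C\,k_\eps*\big(\eps A(u)|\nabla u|\,\mathbf 1_\Omega\big).
\]
This proves \eqref{eq:flux}. By the definition of $\Omega$ and \eqref{eq:Phi}, $e\le C\theta\,k_\eps*(uA(u))\le C_1\theta q$. Since $A(u)^2=uA(u)\,g(u)$, the Cauchy--Schwarz inequality gives
\[
e^2\le Cq\;k_\eps*\big(\eps^2g(u)|\nabla u|^2\big),
\]
and \eqref{eq:e} follows.

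Finally, let $\varphi\coloneqq\sqrt{\Phi(u)}$. The reverse triangle inequality in $L^2(k_\eps\dd z)$ gives
\[
\big(\sqrt{q(x)}-\varphi(x)\big)^2\le\int k_\eps(z)\,|\varphi(x-z)-\varphi(x)|^2\dd z .
\]
The left-hand side of \eqref{eq:hellinger} is thus at most $C\eps^2\|\nabla\varphi\|_{L^2}^2$. By \eqref{eq:Phi}, $|\nabla\varphi|^2\le\frac M4g(u)|\nabla u|^2$.
\end{proof}

For large exponents, the energy $\cE$ does not control the pressure. The missing bound comes from the flux.

\begin{lemma}[Bounds on the pressure]\label{lem:pressure}
Let $\cB(\mu)\coloneqq1+\cI(\mu)+\eps\cD(\mu)$. For all $\mu\in\cP(\T^d)$ and $z\in\R^d$,
\begin{gather}
\int g(w)\dd\mu\le C\,\cB(\mu),\label{eq:gbound}\\
\big\|\Phi(u(\cdot+z))-\Phi(u)\big\|_{L^1}\le C|z|\,\cB(\mu)+C\big(\eps\cD(\mu)\cB(\mu)\big)^{1/2}.\label{eq:translate}
\end{gather}
\end{lemma}

\begin{proof}
We omit the argument $\mu$ and set $\cA\coloneqq\int\Phi(u)\dd x=\int q\dd x$. By \eqref{eq:rbound} and \eqref{eq:Phi},
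\begin{equation}\label{eq:Jmass}
\int g(w)\dd\mu=\int Gr\dd x\le C(1+\cA),\qquad |J|(\T^d)\le C\big((1+\cA)\,\cI\big)^{1/2}.
\end{equation}
Let $\ell\coloneqq\sqrt\eps$ and $f\coloneqq j_\ell*q$. The kernel $j_\ell*k_\eps$ has first moment at most $C\ell$, and $\|\nabla\Phi(u)\|_{L^1}\le(M\cA\cD)^{1/2}$. Therefore
\begin{equation}\label{eq:fclose}
\|f-\Phi(u)\|_{L^1}\le C(\eps\cA\cD)^{1/2}.
\end{equation}
Now apply \eqref{eq:flux} with $\theta=1$ and $\xi=j_\ell*\xi_0$, where $\|\xi_0\|_{L^\infty}\le1$. Then $\|\nabla\xi\|_{L^\infty}\le C/\ell$, and $\int e\dd x\le C\eps(\cA\cD)^{1/2}$ by \eqref{eq:e}. Taking the supremum over $\xi_0$ gives
\begin{equation}\label{eq:fgrad}
\|\nabla f\|_{L^1}\le C\Big(\big((1+\cA)\cI\big)^{1/2}+\eps\cD+(\eps\cA\cD)^{1/2}\Big).
\end{equation}
The set $\{u\le2\}$ has measure at least $\frac12$, and $f$ has mean $\cA$. By the Poincar\'e inequality,
\[
\cA\le\Phi(2)+2\|\Phi(u)-\cA\|_{L^1}\le\Phi(2)+2\|f-\Phi(u)\|_{L^1}+C\|\nabla f\|_{L^1}.
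\]
Inserting \eqref{eq:fclose} and \eqref{eq:fgrad} and using Young's inequality, we obtain $1+\cA\le C\cB$. Now \eqref{eq:gbound} follows from \eqref{eq:Jmass}, and \eqref{eq:translate} follows from \eqref{eq:fclose} and \eqref{eq:fgrad}.
\end{proof}

We can now bound the defect along solutions.

\begin{theorem}[Bound on the defect]\label{thm:defect}
There is $\kappa_0>0$, independent of $\eps$ and $N$, such that solutions with data as in Definition~\ref{def:data} and $\kappa\le\kappa_0$ satisfy
\[
\eps\,\E\int_0^T\cD(\mu_t)\dd t\le C\tau .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: divergence of the velocity.} We claim that every $\mu\in\cP(\T^d)$ satisfies
\begin{equation}\label{eq:div}
\eps\int\dv v[\mu]\dd\mu\ge c\,\eps\cD(\mu)-C\eps^\alpha\big(1+\cI(\mu)\big).
\end{equation}
We have $\dv v[\mu]=\dv b-g(w)\Delta w-g'(w)|\nabla w|^2$. The first term is bounded, and the second is handled by Proposition~\ref{prop:coercive}. If $M\le2$, then $g'\le0$ and \eqref{eq:div} follows.

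If $M>2$, we use $g'(s)\le Cg(s)/s$ and split at a level $\lambda\in(0,1]$. The region $\{w\ge\lambda\}$ contributes at most $C\cI(\mu)/\lambda$ to $\int g'(w)|\nabla w|^2\dd\mu$. On $\{w<\lambda\}$, inequality \eqref{eq:harnack} for $w=k_\eps*r$ and \eqref{eq:Phi} give
\[
\frac{g(w)}{w}|\nabla w|^2\le C\eps^{-2}A(w)\le C\eps^{-2}\lambda^{m-1}.
\]
By \eqref{eq:comparable} and \eqref{eq:rbound}, this region has mass
\[
\mu(\{w<\lambda\})=\int j_h*\big(\mathbf 1_{\{w<\lambda\}}\mu\big)\dd x\le\int_{\{u\le C\lambda\}}r\dd x\le C\lambda .
\]
Choosing $\lambda=\eps^{2/(m+1)}$, we obtain
\[
\int g'(w)|\nabla w|^2\dd\mu\le C\Big(\frac{\cI(\mu)}{\lambda}+\frac{\lambda^m}{\eps^2}\Big)=C\eps^{\alpha-1}\big(\cI(\mu)+1\big),
\]
which proves \eqref{eq:div}.

\emph{Step 2: the entropy identity.} Let $X_t$ be the flow of a vector field $V_t$ on a torus of unit volume, smooth in space, and let $f_t$ be the push-forward of a probability density $f_0$ of finite entropy. Then $f_t(X_t)\det\nabla X_t=f_0$ and $\partial_t\log\det\nabla X_t=(\dv V_t)(X_t)$. Since $\int f_T\log f_T\ge0$ by Jensen's inequality,
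\begin{equation}\label{eq:liouville}
\int_0^T\!\!\int f_t\dv V_t\dd t=\int f_0\log f_0-\int f_T\log f_T\le\int f_0\log f_0 .
\end{equation}
In case (C) we take $V_t=v[\mu_t]$. The theorem then follows from \eqref{eq:div}, Proposition~\ref{prop:energy} and $\cE_0\ge1$.

\emph{Step 3: particles.} In case (P), let $V$ be the right-hand side of \eqref{eq:particles}. It is a smooth vector field on $(\T^d)^N$. The self-interaction terms $K^\sharp_\eps(x_i-x_i)$ and $\nabla K^\sharp_\eps(x_i-x_i)=0$ do not depend on $x_i$. Hence
\[
\dv_{x_i}V_i=\big(\dv v[\mu]\big)(x_i)+\frac{\Delta K_\eps^\sharp(0)}{N}\,g(w(x_i)).
\]
We sum over $i$ and use \eqref{eq:div}, Lemma~\ref{lem:kernel}(ii) and \eqref{eq:gbound}:
\[
\frac\eps N\dv V\ge c\,\eps\cD(\mu)-C\eps^\alpha\big(1+\cI(\mu)\big)-C\kappa\big(1+\cI(\mu)+\eps\cD(\mu)\big).
\]
If $\kappa_0$ is small, the term $C\kappa\eps\cD(\mu)$ is absorbed by the first one. Then \eqref{eq:liouville} gives
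\[
\frac c2\,\eps\,\E\int_0^T\cD(\mu_t)\dd t\le\eps\cH_0+C(\eps^\alpha+\kappa)\,\E\int_0^T\big(1+\cI(\mu_t)\big)\dd t,
\]
and Proposition~\ref{prop:energy} concludes the proof.
\end{proof}

\begin{remark}[Size of the defect]
For $M>2$, or when $N\eps^{d+2}\to0$, the theorem does not bound $\cD$ uniformly in $\eps$. This is not needed. By Proposition~\ref{prop:flux}, the error in the flux is quadratic in the oscillation and has size $\eps\cD$. Any bound of order $o(1/\eps)$ on the defect therefore suffices.
\end{remark}

\section{Convergence to the local solution}\label{sec:convergence}

We will use \eqref{eq:flux} with the displacement of an optimal transport map as the test field. Its derivative obeys no uniform bound, so the term $\int e|\nabla\xi|$ has to be absorbed. The following inequality does this. Here $|\cdot|$ is the Frobenius norm.

\begin{lemma}[A matrix inequality]\label{lem:matrix}
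Let $S$ be a symmetric positive definite $d\times d$ matrix and $s\coloneqq(\det S)^{1/d}$. If $p,q>0$ and $0\le e\le q/8$, then
\[
q\,(d-\tr S)+d\,p\Big(1-\frac1s\Big)+e\,|S-I|\le2d\big(\sqrt q-\sqrt p\big)^2+8d\,\frac{e^2}{q}.
\]
\end{lemma}

\begin{proof}
Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $S$, and set
\[
a\coloneqq\big(\sqrt q-\sqrt p\big)^2,\quad
a_1\coloneqq\sum_i\big(\sqrt{\lambda_i}-\sqrt s\big)^2,\quad
a_2\coloneqq\big(\sqrt{qs}-\sqrt{p/s}\big)^2,\quad
y^2\coloneqq\sum_i\big(\sqrt{\lambda_i}-1\big)^2,
\]
with $y\ge0$. The inequality of arithmetic and geometric means gives $\sum_i\sqrt{\lambda_i}\ge d\sqrt s$, and hence $a_1\le\tr S-ds$. Also, $q(1-s)+p(1-1/s)=a-a_2$. Therefore
\begin{equation}\label{eq:slack}
q(d-\tr S)+dp(1-1/s)\le da-(qa_1+da_2).
\end{equation}
Next we have $\sqrt q\,|\sqrt s-1|\le\sqrt a+\sqrt{a_2}$. This follows from
\begin{align*}
\sqrt q\big(\sqrt s-1\big)&\le\sqrt q\big(\sqrt s-1/\sqrt s\big)=\big(\sqrt{qs}-\sqrt{p/s}\big)+\big(\sqrt p-\sqrt q\big)/\sqrt s&&\text{if }s\ge1,\\
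\sqrt q\big(1-\sqrt s\big)&\le\sqrt q\,(1-s)=\big(\sqrt q-\sqrt p\big)+\sqrt s\big(\sqrt{p/s}-\sqrt{qs}\big)&&\text{if }s<1.
\end{align*}
Consequently,
\[
qy^2\le2qa_1+2dq\big(\sqrt s-1\big)^2\le4(qa_1+da_2)+4da .
\]
Finally, $|S-I|\le\sum_i|\lambda_i-1|\le y^2+2\sqrt d\,y$. Using $e\le q/8$ and Young's inequality,
\[
e|S-I|\le\frac{qy^2}{4}+8d\,\frac{e^2}q\le(qa_1+da_2)+da+8d\,\frac{e^2}{q}.
\]
Adding this to \eqref{eq:slack} proves the lemma.
\end{proof}

We use the following result on periodic optimal transport \cite{CE}. Let $u$ and $\rho$ be smooth positive probability densities on $\T^d$. Then there is a smooth diffeomorphism $\mathsf T=\nabla\psi$ of $\R^d$, with $\nabla^2\psi>0$ and $\mathsf T-\mathrm{id}$ periodic, that pushes $u$ forward to $\rho$. It satisfies $|\mathsf T(x)-x|\le\sqrt d/2$ and
\[
W_2^2(u,\rho)=\int|\mathsf T(x)-x|^2u\dd x,\qquad \rho(\mathsf T)\det\nabla^2\psi=u .
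\]

\begin{theorem}[Stability in terms of the defect]\label{thm:stability}
Let $\mu$ be any solution of the nonlocal problem. Let $\rho$ be the solution of \eqref{eq:local} for a probability density $\rho_0$. Then
\[
\sup_{t\in[0,T]}W_2^2(\mu_t,\rho_t)\le C\Big(W_2^2(\mu_0,\rho_0)+\eps+\eps\int_0^T\cD(\mu_t)\dd t\Big).
\]
\end{theorem}

\begin{proof}
The constant does not depend on $\rho_0$, and $W_2^2\le C\|\cdot\|_{L^1}$ on the torus. By Definition~\ref{def:local}, we may thus assume that $\rho$ is smooth and positive. Since $W_2^2(\mu_t,u_t)\le\int|z|^2k_\eps\dd z\le C\eps^2$, it suffices to estimate $\mathsf W(t)\coloneqq W_2^2(u_t,\rho_t)$.

The surrogate solves $\partial_tu+\dv\big(k_\eps*(\mu b)+k_\eps*J\big)=0$. Both $u$ and $\rho$ are transported by Lipschitz velocity fields, namely $u^{-1}k_\eps*(\mu b+J)$ and $b-\nabla P(\rho)$. In particular, $\mathsf W$ is Lipschitz. Fix $t$, let $\mathsf T=\nabla\psi$ be the optimal map from $u_t$ to $\rho_t$, and put
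\[
\xi(x)\coloneqq x-\mathsf T(x),\qquad S\coloneqq\nabla^2\psi,\qquad s\coloneqq(\det S)^{1/d}.
\]
Transporting the optimal coupling along the two flows gives a coupling at later times. Hence, for almost every $t$,
\[
\frac12\mathsf W'(t)\le\underbrace{\int\xi\cdot\big(k_\eps*(\mu b)-u\,b(\mathsf T)\big)\dd x}_{\eqqcolon I_1}
+\underbrace{\int\xi\cdot(k_\eps*J)\dd x}_{\eqqcolon I_2}
+\underbrace{\int u\,\xi\cdot\big(\nabla P(\rho)\big)(\mathsf T)\dd x}_{\eqqcolon I_3}.
\]

For the drift, $\|k_\eps*(\mu b)-ub\|_{L^1}\le C\eps$ and $|b-b(\mathsf T)|\le C|\xi|$. Therefore $I_1\le C\eps+C\mathsf W$.

For $I_2$ we apply Proposition~\ref{prop:flux} with $\theta=\min\{1,1/(8C_1)\}$, so that $e\le q/8$. Since $\nabla\xi=I-S$,
\[
I_2\le\int\Big(q\,(d-\tr S)+e\,|S-I|\Big)\dd x+C\eps\cD(\mu_t).
\]

In $I_3$ we substitute $y=\mathsf T(x)$, integrate by parts, and substitute back:
\[
I_3=\int\big(\mathsf T^{-1}(y)-y\big)\cdot\nabla\Phi(\rho)\dd y=\int s^d\,\Phi(u/s^d)\,\big(d-\tr S^{-1}\big)\dd x .
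\]
We have $\tr S^{-1}\ge d/s$. Since $\Phi(z)/z$ is nondecreasing, $s^d\Phi(u/s^d)$ is at most $\Phi(u)$ where $s\ge1$ and at least $\Phi(u)$ where $s\le1$. In both cases $s^d\Phi(u/s^d)(1-1/s)\le\Phi(u)(1-1/s)$. Thus
\[
I_3\le d\int\Phi(u)\Big(1-\frac1s\Big)\dd x .
\]

Lemma~\ref{lem:matrix} with $p=\Phi(u)$, followed by \eqref{eq:e} and \eqref{eq:hellinger}, now gives
\[
I_2+I_3\le\int\Big(2d\big(\sqrt q-\sqrt{\Phi(u)}\big)^2+8d\,\frac{e^2}q\Big)\dd x+C\eps\cD(\mu_t)\le C\eps\cD(\mu_t).
\]
Altogether $\mathsf W'\le C(\mathsf W+\eps+\eps\cD(\mu_t))$, and Gr\"onwall's inequality concludes the proof.
\end{proof}

Combining the last two theorems gives the main result.

\begin{theorem}[Convergence of the diffusion velocity method]\label{thm:main}
Let $d\ge1$, and let Assumptions~\ref{ass:Phi} and~\ref{ass:kernel} hold. Let $\rho$ be the solution of \eqref{eq:local} for a probability density $\rho_0$. For all $\eps\in(0,1]$ and all data as in Definition~\ref{def:data}, the solution of the nonlocal problem satisfies
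\begin{equation}\label{eq:main}
\E\sup_{t\in[0,T]}W_2^2(\mu_t,\rho_t)\le C\Big(\E\,W_2^2(\mu_0,\rho_0)+\eps\cH_0+(\eps^\alpha+\kappa)\,\cE_0\Big).
\end{equation}
If $\rho_0\in L^2(\T^d)$, the following hold with a constant that also depends on $\|\rho_0\|_{L^2}$.
\begin{enumerate}
\item[(a)] The solution of \eqref{eq:nonlocal} with $\mu_0=\rho_0\dd x$ satisfies
\[
\sup_{t\in[0,T]}W_2^2(\mu_t,\rho_t)\le C\eps^\alpha .
\]
\item[(b)] The solution of \eqref{eq:particles} with $N$ initial positions drawn independently from $\rho_0$ satisfies
\[
\E\sup_{t\in[0,T]}W_2^2(\mu_t,\rho_t)\le C\Big(\eps^\alpha+\frac1{N\eps^{d+1}}\Big).
\]
For $\eps=N^{-1/(d+1+\alpha)}$, the right-hand side is $CN^{-\alpha/(d+1+\alpha)}$.
\item[(c)] In case (a) as $\eps\to0$, and in case (b) as $\eps\to0$ and $N\eps^{d+1}\to\infty$, the density estimate converges strongly:
\[
\E\,\|K_\eps*\mu-\rho\|_{L^1((0,T)\times\T^d)}\to0 .
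\]
\end{enumerate}
\end{theorem}

\begin{proof}
If $\kappa\le\kappa_0$, then \eqref{eq:main} follows from Theorems~\ref{thm:defect} and~\ref{thm:stability}, because $\eps\le\eps^\alpha\cE_0$. If $\kappa>\kappa_0$, it holds because $W_2^2\le d/4$ and $\cE_0\ge1$.

In case (a), both $\cH_0$ and $\cE_0$ are at most $\|\rho_0\|_{L^2}^2$.

In case (b) we may assume $\kappa\le1$. Then $\cH_0=\int\rho_0\log\rho_0\le\|\rho_0\|_{L^2}^2$, and
\[
\cE_0\le\frac{K_\eps^\sharp(0)}N+\|\rho_0\|_{L^2}^2\le C .
\]
By independence, $\E\|K_\eps*(\mu_0-\rho_0)\|_{L^2}^2\le\|K_\eps^\sharp\|_{L^2}^2/N\le C\eps\kappa$. Hence
\[
\E\,W_2^2(\mu_0,\rho_0)\le C\eps^2+C\,\E\|K_\eps*(\mu_0-\rho_0)\|_{L^1}\le C\eps^2+C(\eps\kappa)^{1/2}\le C(\eps+\kappa),
\]
and (b) follows from \eqref{eq:main}.

For (c), note that $\tau\to0$ and that $\E\int_0^T\cB(\mu_t)\dd t\le C$ once $\kappa\le\kappa_0$, by Proposition~\ref{prop:energy} and Theorem~\ref{thm:defect}. Since $\Phi$ is convex and $\Phi(0)=0$, we have $\Phi(|s-s'|)\le|\Phi(s)-\Phi(s')|$. Jensen's inequality and \eqref{eq:translate} therefore give
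\[
\Phi\Big(\frac1T\,\E\,\|u(\cdot,\cdot+z)-u\|_{L^1((0,T)\times\T^d)}\Big)\le C\big(|z|+\tau^{1/2}\big).
\]
For $\lambda\in(0,1)$ we have $\|j_\lambda*(u_t-\rho_t)\|_{L^1}\le C\lambda^{-1}W_2(u_t,\rho_t)$. Thus, with all norms taken in $L^1((0,T)\times\T^d)$,
\[
\E\|u-\rho\|\le T\,\Phi^{-1}\big(C(\lambda+\tau^{1/2})\big)+\frac C\lambda\,\E\sup_{t\in[0,T]}W_2(u_t,\rho_t)+\|j_\lambda*\rho-\rho\| .
\]
Letting first $\eps\to0$ and then $\lambda\to0$ shows that $\E\|u-\rho\|\to0$. Finally, $K_\eps*\mu=j_h*u$ gives $\|K_\eps*\mu-\rho\|\le\|u-\rho\|+\|j_h*\rho-\rho\|$.
\end{proof}

\begin{remark}[Other initial configurations]
Estimate \eqref{eq:main} needs very little randomness. Take any prescribed positions, for example a grid adapted to $\rho_0$. Perturb each of them independently and uniformly in a cube of side $\e^{-1/\sqrt\eps}$. Then $\eps\cH_0=d\sqrt\eps$, and by Lemma~\ref{lem:harnack} the energy $\cE$ changes at most by a constant factor.

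If $\rho_0$ is merely integrable, one can sample from $j_\lambda*\rho_0$ with $\lambda\in(0,1]$. Then $\cH_0$ and $\cE_0$ are $\mathcal O(\lambda^{-d})$ for $\kappa\le1$, and \eqref{eq:main} bounds the error by $C\big(\lambda^2+\lambda^{-d}(\eps^\alpha+\kappa)\big)$.
\end{remark}

\section{Open problems}\label{sec:open}

We have shown that the diffusion velocity method converges for all porous medium exponents, in all dimensions and for rough data, for the kernels of Assumption~\ref{ass:kernel}. The following questions are not answered here.
(\textbf{1}) Gaussian and compactly supported kernels are not covered, because Proposition~\ref{prop:coercive} relies on the elliptic equation in \eqref{eq:elliptic}.
(\textbf{2}) We require $N\eps^{d+1}\to\infty$. The kernel density estimate is already consistent for $N\eps^d\to\infty$, and we do not know whether this weaker condition suffices for every $m$. We also do not claim that the exponent $\alpha$ is optimal.
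(\textbf{3}) For fast diffusion, the term $\int A'(u)|\nabla u|^2$ in the proof of Proposition~\ref{prop:coercive} changes sign, so a further argument is needed.
(\textbf{4}) The proof uses the bounded diameter and the finite volume of the torus. The whole space would require moment estimates, and bounded domains would require a kernel adapted to the boundary.
(\textbf{5}) Theorem~\ref{thm:main} concerns the system of ordinary differential equations. The admissible step sizes for a time discretization remain to be determined.

\begin{thebibliography}{99}\small

\bibitem{ABPR} A. Agazzi, G. Bruno, F. Pasqualotto, P. Rigollet, Quantitative diffusive limits for singular nonlocal transport, arXiv:2609.11837 (2026).

\bibitem{AZ} A. Amassad, D. Zhou, A deterministic particle method for the porous media equation, preprint (2025).

\bibitem{BC} F. Bolley, J.\,A. Carrillo, Nonlinear diffusion: geodesic convexity is equivalent to Wasserstein contraction, Comm. Partial Differential Equations 39 (2014), 1860--1869.

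\bibitem{BE} M. Burger, A. Esposito, Porous medium equation and cross-diffusion systems as limit of nonlocal interaction, Nonlinear Anal. 235 (2023), 113347.

\bibitem{CCP} J.\,A. Carrillo, K. Craig, F.\,S. Patacchini, A blob method for diffusion, Calc. Var. Partial Differential Equations 58 (2019), 53.

\bibitem{CEFS} J.\,A. Carrillo, C. Elbar, S. Fronzoni, J. Skrzeczkowski, Rate of convergence for a nonlocal-to-local limit in one dimension, arXiv:2505.07015 (2025).

\bibitem{CESW} J.\,A. Carrillo, A. Esposito, J. Skrzeczkowski, J.\,S.-H. Wu, Nonlocal particle approximation for linear and fast diffusion equations, arXiv:2408.02345 (2024).

\bibitem{CEW} J.\,A. Carrillo, A. Esposito, J.\,S.-H. Wu, Nonlocal approximation of nonlinear diffusion equations, Calc. Var. Partial Differential Equations 63 (2024), 100.

\bibitem{CCDKP} G.\,M. Coclite, J.-M. Coron, N. De Nitti, A. Keimer, L. Pflug, A general result on the approximation of local conservation laws by nonlocal conservation laws: The singular limit problem for exponential kernels, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 40 (2023), 1205--1223.

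\bibitem{Moderate} Convergence of particle systems to the porous medium equation in the full moderate interaction regime, arXiv:2612.15945 (2026).

\bibitem{CE} D. Cordero-Erausquin, Sur le transport de mesures p\'eriodiques, C. R. Acad. Sci. Paris S\'er. I Math. 329 (1999), 199--202.

\bibitem{CJT} K. Craig, M. Jacobs, O. Turanova, Nonlocal approximation of slow and fast diffusion, arXiv:2312.11438 (2023).

\bibitem{DM} P. Degond, F.-J. Mustieles, A deterministic approximation of diffusion equations using particles, SIAM J. Sci. Statist. Comput. 11 (1990), 293--310.

\bibitem{DFM} M. Di Francesco, D. Matthes, The Aronson--B\'enilan estimate for a Lagrangian particle discretization of the porous medium equation, arXiv:2602.06835 (2026).

\bibitem{Dobrushin} R.\,L. Dobrushin, Vlasov equations, Funct. Anal. Appl. 13 (1979), 115--123.

\bibitem{FHM} N. Fournier, M. Hauray, S. Mischler, Propagation of chaos for the 2D viscous vortex model, J. Eur. Math. Soc. 16 (2014), 1423--1466.

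\bibitem{GMN} T. Gallou\"et, Q. M\'erigot, A. Natale, Convergence of a Lagrangian discretization for barotropic fluids and porous media flow, arXiv:2105.12605 (2021).

\bibitem{KP} A. Keimer, L. Pflug, On the singular limit problem for nonlocal conservation laws: A general approximation result for kernels with fixed support, arXiv preprint (2023).

\bibitem{LacombeMG} G. Lacombe, S. Mas-Gallic, Presentation and analysis of a diffusion-velocity method, ESAIM Proc. 7 (1999), 225--233.

\bibitem{LSU} O.\,A. Lady\v zenskaja, V.\,A. Solonnikov, N.\,N. Ural'ceva, Linear and Quasi-linear Equations of Parabolic Type, American Mathematical Society, 1968.

\bibitem{LMG} P.-L. Lions, S. Mas-Gallic, Une m\'ethode particulaire d\'eterministe pour des \'equations diffusives non lin\'eaires, C. R. Acad. Sci. Paris S\'er. I Math. 332 (2001), 369--376.

\bibitem{Natale} A. Natale, Gradient flows of interacting Laguerre cells as discrete porous media flows, arXiv:2304.05069 (2023).

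\bibitem{Oel} K. Oelschl\"ager, Large systems of interacting particles and the porous medium equation, J. Differential Equations 88 (1990), 294--346.

\bibitem{Otto} F. Otto, The geometry of dissipative evolution equations: the porous medium equation, Comm. Partial Differential Equations 26 (2001), 101--174.

\bibitem{Vazquez} J.\,L. V\'azquez, The Porous Medium Equation: Mathematical Theory, Oxford University Press, 2007.

\end{thebibliography}

\end{document}
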